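\documentclass[reqno,oneside,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\def\bfk{\mathbf{k}}
\def\bfK{\mathbf{K}}
\def\R{\mathbf{R}}
\def\Q{\mathbf{Q}}
\def\Z{\mathbf{Z}}
\def\N{\mathbf{N}}
\def\bfe{\mathbf{e}}
\def\bbP{\mathbb{P}}
\def\Aut{\mathsf{Aut}}
\def\Bir{\mathsf{Bir}}
\def\PGL{\mathsf{PGL}}
\def\NS{\mathrm{NS}}
\def\Pic{\mathrm{Pic}}
\def\pen{\mathrm{pen}}
\def\dist{\mathsf{dist}}
\numberwithin{equation}{section}

\begin{document}

\title{Three short proofs on Cremona groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

In \cite{CDX}, Cantat, D\'eserti and Xie obtained three independent results on
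the degrees of birational transformations. Our principal goal is an elementary
proof of the first, which answers a question of Dolgachev. We also give short
proofs of the other two. The three parts can be read in any order, and none of
them relies on a result proved in \cite{CDX}.

\medskip

{\bf 1.--} Every birational map $f$ of $\bbP^m_\bfk$ can be composed with a
linear map $A$ so that $\deg((A\circ f)^n)=\deg(f)^n$ for all $n$, provided
$\bfk$ is not algebraic over a finite field (Theorem~A). In suitable coordinates
$A$ is diagonal, and the proof amounts to the non-vanishing of a resultant.

\medskip

{\bf 2.--} The first terms of the degree sequence of a plane birational map can
be prescribed up to an additive constant (Theorem~B). We write down such a map.

\medskip

{\bf 3.--} The degree of a non-loxodromic plane map controls the degree of an
invariant pencil, and the degrees of two conjugate Halphen twists control the
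degree of a conjugacy (Theorem~C).

\medskip

The further results of \cite{CDX}, such as the realization of all bounded degree
sequences over $\overline\Q$, the constructibility of the set of all Halphen
twists of a given degree, or the study of limits, are not treated here.

\bigskip

\begin{center}
{\bf -- Part A. --}
\end{center}

\subsection*{Introduction}
A dominant rational self-map $f$ of $\bbP^m_\bfk$ is given by $m+1$ forms of the
same degree with no common factor; this degree is $\deg(f)$. The map is
{\bf algebraically stable} if $\deg(f^n)=\deg(f)^n$ for all $n\geq1$.

\begin{thmA}
Let $\bfk$ be a field which is not algebraic over a finite field. For every
dominant rational self-map $f$ of $\bbP^m_\bfk$, there is an
$A\in\PGL_{m+1}(\bfk)$ such that $A\circ f$ is algebraically stable.
\end{thmA}

This contains the theorem of \cite[Part~A]{CDX}, in which $f$ is birational and
$\bfk$ is uncountable or of characteristic zero. The proof given there follows
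the orbit of each hypersurface contracted by $f$, and has two branches. Over
uncountable fields, it degenerates $A$ to a matrix of rank one, after Xie
\cite{Xie}; see \cite[Lemma~1.6]{CDX}, which is also the tool used in the recent
work \cite{Kuz}. In characteristic zero, it specializes to a number field,
attaches a prime to each contracted hypersurface with Chebotarev's theorem, and
combines the resulting congruences by approximation in $\mathsf{SL}_{m+1}$. For
particular maps, a $p$-adic construction of stable compositions is given in
\cite{GV}.

We keep two ideas from \cite{Xie,CDX}: singular matrices and reduction modulo a
maximal ideal. The new point is to use a matrix of rank {\sl two}. It turns $f$
into an endomorphism of a line, and the degree of such an endomorphism never
drops under iteration. Contracted hypersurfaces then play no role, and one
argument covers all fields at once.

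\section{Degrees and resultants}

\subsection{A line and a projection}\label{par:line}
Let $\bfk$ be an infinite field, and let $f=[F_0:\cdots:F_m]$ be dominant, of
degree $d$. The common zeros of the $F_i$ form a set of codimension at least $2$,
so a general line $L$ avoids them. Since $\dim f(L)\leq1$, a general linear
subspace $M$ of codimension $2$ avoids $f(L)$. As $\bfk$ is infinite, we can
choose $L$ and $M$ over $\bfk$.

We are free to replace $f$ by $B\circ f\circ C$ with $B,C\in\PGL_{m+1}(\bfk)$,
because $A\circ B\circ f\circ C$ is linearly conjugate to $(CAB)\circ f$. So we
assume
\[
L=\{x_2=\cdots=x_m=0\},\qquad M=\{x_0=x_1=0\}.
\]
Then the binary forms $P=F_0(x_0,x_1,0,\ldots,0)$ and
$Q=F_1(x_0,x_1,0,\ldots,0)$ have no common zero in $\bbP^1(\overline\bfk)$: their
resultant $\rho$ is not $0$. For $t\in\bfk^*$, set
\[
A_t=\mathrm{diag}(1,1,t,\ldots,t).
\]

\begin{lem}\label{lem:res}
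Let $R$ be a subring of $\bfk$ containing $1/\rho$ and the coefficients of the
$F_i$. For each $n\geq1$ there is a polynomial $r_n\in R[T]$ such that
\begin{enumerate}
\item $\deg((A_t\circ f)^n)=d^n$ whenever $t\in\bfk^*$ and $r_n(t)\neq0$;
\item $r_n(0)$ is a unit of $R$.
\end{enumerate}
\end{lem}

\begin{proof}
Set $G_T=(F_0,F_1,TF_2,\ldots,TF_m)$. The $n$-th iterate $G_T^n$ of this
polynomial map consists of forms of degree $d^n$ with coefficients in $R[T]$.
Restrict the first two of them to $L$, and let $r_n$ be their resultant as binary
forms of degree~$d^n$.

If $\deg((A_t\circ f)^n)<d^n$, the components of $G_t^n$ have a common factor of
positive degree. This factor vanishes at some point of $L(\overline\bfk)$, so
$r_n(t)=0$. This proves~(1).

For $T=0$ we have $G_0(x_0,x_1,0,\ldots,0)=(P,Q,0,\ldots,0)$. Hence $r_n(0)$ is
the resultant of the $n$-th iterate of $\Phi=(P,Q)$. Let $\mathfrak m$ be a
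maximal ideal of $R$. Since $\rho\notin\mathfrak m$, the reduction of $\Phi$ sends
non-zero vectors to non-zero vectors over the algebraic closure of
$R/\mathfrak m$. So do its iterates, and therefore $r_n(0)\notin\mathfrak m$. This
proves~(2).
\end{proof}

\subsection{Proof of Theorem A}
Let $R\subset\bfk$ be the ring generated by $1/\rho$, the coefficients of the
$F_i$ and, in characteristic $p>0$, one element which is transcendental over
$\mathbf F_p$. It is infinite. A field which is finitely generated as a ring is
finite (this is the Nullstellensatz over $\Z$), so $R$ is not a field. Choose
$t\in R$ which is neither zero nor a unit. For every $n$, the element $r_n(t)$ is
congruent to the unit $r_n(0)$ modulo the proper ideal $tR$. Thus $r_n(t)\neq0$,
and $A_t\circ f$ is algebraically stable. \qed

\begin{rem}
If the $F_i$ have integer coefficients in the coordinates of \S\ref{par:line}, one
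can take for $t$ any prime number that does not divide $\rho$.
\end{rem}

\subsection{Dolgachev's question}
Lemma~\ref{lem:res} also gives \cite[Theorem~1.5]{CDX}.

\begin{cor}
Over any infinite field, the $A\in\PGL_{m+1}(\bfk)$ for which $A\circ f$ is not
algebraically stable form a countable union of proper Zariski closed subsets.
\end{cor}

\begin{proof}
Having a common factor is a closed condition on tuples of forms of a given
degree. So, for each $n$, the condition $\deg((A\circ f)^n)<d^n$ is closed. It
fails for some $A_t$, because the polynomial $r_n$ is not zero.
\end{proof}

Dolgachev asked for a birational map $f$ of degree $d\geq2$ such that every
$A\circ f$ is regularizable, that is, birationally conjugate to an automorphism
of a smooth projective variety $V$. As observed in \cite{CDX}, Theorem~A rules
this out. Indeed, suppose that $A\circ f$ is both stable and regularizable. The
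exponential growth rate of the degrees is a birational invariant \cite{Dang}, so
$d=|\mu|$ for an eigenvalue $\mu$ of an automorphism of the lattice $N^1(V)$. Then
$d^2=\mu\overline\mu$ is an algebraic unit, and $d=1$.

\bigskip

\begin{center}
{\bf -- Part B. --}
\end{center}

\subsection*{Introduction}
We write $\N$ for the non-negative integers and $\N^*$ for the positive ones.

\begin{thmB}
Let $\bfk$ be a field which is not algebraic over a finite field, and let
$D\colon\N^*\to\N$ have finite support. There are $h\in\Bir(\bbP^2_\bfk)$ and
$d\geq1$ such that $\deg(h^n)=d-D(n)$ for all $n\geq1$.
\end{thmB}

In \cite[Theorem~2.1]{CDX}, this is proved over uncountable algebraically closed
fields by putting the base points of a Jonqui\`eres map in general position. It
is then transferred to $\overline\Q$ by $p$-adic interpolation and the adelic
topology. From \cite[\S2.1]{CDX} we borrow the idea of conjugating a linear map
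and encoding $D$ by pairs of points on distinct orbits. We implement it in one
variable, with maps $(x,y)\mapsto(\alpha x,q(x)y)$ of the kind studied in
\cite{BD} and \cite[\S4.4]{CDX}. This removes both the general position argument
and the transfer, and gives examples over $\Q$.

\section{Explicit oscillations}

\begin{proof}[Proof of Theorem B]
Choose multiplicatively independent elements $\alpha,\beta\in\bfk^*$: take $2$ and
$3$ in characteristic zero, and otherwise $\tau$ and $\tau+1$ with $\tau$
transcendental over the prime field. Let $s_1,\ldots,s_N$ be a list in which each
$n\geq1$ occurs $D(n)$ times. The set
\[
S=\{\beta^j,\ \alpha^{s_j}\beta^j\ ;\ 1\leq j\leq N\}
\]
has $2N$ elements. Put $P(x)=\prod_{a\in S}(x-a)$ and
$h(x,y)=(\alpha x,\,yP(\alpha x)/P(x))$. Then $h$ is birational and
\[
h^n(x,y)=\left(\alpha^nx,\ y\,\frac{P(\alpha^nx)}{P(x)}\right).
\]
For $n\geq1$, both $a$ and $\alpha^na$ belong to $S$ exactly when $a=\beta^j$ with
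$s_j=n$. So $P(\alpha^nx)$ and $P(x)$ have $D(n)$ common roots, all simple, and
their quotient is $U/V$ with $U$ and $V$ coprime, both of degree $2N-D(n)$. After
homogenization,
\[
h^n=[\alpha^nx\,V(x,z):y\,U(x,z):z\,V(x,z)].
\]
The greatest common divisor of the first and last forms is $V$, which is prime to
$yU$. Hence $\deg(h^n)=2N+1-D(n)$.
\end{proof}

\bigskip

\begin{center}
{\bf -- Part C. --}
\end{center}

\subsection*{Introduction}
From now on, $\bfk$ is algebraically closed, of any characteristic. An element $f$
of $\Bir(\bbP^2_\bfk)$ is {\bf loxodromic} if $\deg(f^n)$ grows exponentially, and
is a {\bf Halphen twist} if $\deg(f^n)$ grows quadratically.

\begin{thmC}
There are integers $\pen(d)$ and a constant $\kappa_0$, independent of $\bfk$,
with the following properties.
\begin{enumerate}
\item Every non-loxodromic $f\in\Bir(\bbP^2_\bfk)$ of degree at most $d$ preserves
a pencil of degree at most $\pen(d)$ whose general member is irreducible.
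\item Two conjugate Halphen twists of degree at most $d$ are conjugate by a map
of degree at most $\kappa_0\,d\,\pen(d)^2$.
\item The conjugacy class of a Halphen twist meets each variety
$\Bir_d(\bbP^2_\bfk)$ of maps of degree $d$ in a constructible set.
\end{enumerate}
\end{thmC}

These are the main statements of \cite[Part~C]{CDX}. There, (1) is obtained by
passing to generic points, separately for the three types of non-loxodromic maps,
and uses Xie's semi-continuity theorem for dynamical degrees \cite{Xie}. Our proof
is also by compactness, and is close in spirit to that of
\cite[Theorem~4.13]{CDX}. But it treats the three types together, and a triangle
inequality replaces the semi-continuity theorem. Related subadditivity properties
of degrees appear in \cite[\S5]{BC}.

For (2), we follow \cite[\S3]{CDX} in correcting a given conjugacy by a translation
along the fibers, and in measuring the result in a euclidean space. We find this
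translation by averaging a lattice vector. This avoids the invariant polytope and
its axis, the coset representatives, and the integral linear equation used there.

\section{Invariant pencils}

\subsection{Classical background}\label{par:background}
A {\bf model} is a smooth projective surface with a birational map to
$\bbP^2_\bfk$. A {\bf Halphen surface} of index $m$ is a blow-up $X$ of the plane at
nine points, possibly infinitely near, such that $|-mK_X|$ defines a relatively
minimal fibration $X\to\bbP^1_\bfk$ whose generic fiber is a smooth curve of
genus~$1$.

Like \cite{CDX}, we start from the classification due to Gizatullin, Cantat, and
Diller and Favre (see \cite{Giz,DF}, and \cite{Can,CGL} for arbitrary
characteristic). It says that a non-loxodromic $f$ is of one of three types.
\begin{itemize}
\item[(E)] The sequence $\deg(f^n)$ is bounded, and $f$ is an automorphism of a
model $Y$, with a positive iterate in $\Aut^0(Y)$.
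\item[(J)] It grows linearly, and $f$ preserves a unique pencil with irreducible
general member.
\item[(H)] It grows quadratically, and $f$ preserves a unique pencil with
irreducible general member. There is a model $X$ which is a Halphen surface, on
which $f$ is an automorphism and this pencil is $|-mK_X|$.
\end{itemize}

The Picard--Manin space $\mathcal Z$ is the direct limit of the spaces
$\NS(Y)_\R$ over all models $Y$ (see \cite{Can}). The Cremona group acts on it and
preserves the intersection form. If $\bfe$ is the class of a line, then
$\deg(g)=\bfe\cdot g_*\bfe$. For every model $X$, the space $\mathcal Z$ is the
orthogonal sum of $\NS(X)_\R$ and of the lines spanned by the exceptional classes
$\bfe_p$, where $p$ runs over the proper and infinitely near points of $X$, and
$\bfe_p^2=-1$.

A pencil without fixed component has a class $\xi\in\mathcal Z$, namely the class
of a fiber on a model that resolves it. We have $\xi^2=0$, and $\bfe\cdot\xi$ is
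the degree of the pencil. By the Hodge index theorem,
\[
\|v\|=(-v^2)^{1/2}
\]
is a seminorm on $\xi^\perp$. A map $g$ that preserves the pencil preserves this
seminorm, and
\begin{equation}\label{eq:norm}
\|g_*\bfe-\bfe\|^2=2(\deg(g)-1).
\end{equation}

\subsection{A quadratic bound}

\begin{lem}\label{lem:quad}
For $f\in\Bir(\bbP^2_\bfk)$ of degree at most $d$, the following are equivalent:
\begin{itemize}
\item[(a)] $f$ is not loxodromic;
\item[(b)] $f$ preserves a pencil;
\item[(c)] $\deg(f^n)\leq1+n^2(d-1)$ for all $n\geq1$.
\end{itemize}
\end{lem}

\begin{proof}
To see that (a) implies (b), only type (E) needs a comment. In that case $f$ has
finite order on $\Pic(Y)=\NS(Y)$, so it fixes a very ample class. It then acts
linearly on the space of sections and preserves a subspace of dimension $2$. If
(b) holds, the triangle inequality gives
$\|f^n_*\bfe-\bfe\|\leq n\|f_*\bfe-\bfe\|$, and (c) follows from \eqref{eq:norm}.
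Clearly (c) implies (a).
\end{proof}

\subsection{Proof of Theorem C (1)}
The Stein factorization of an invariant pencil is an invariant pencil with
irreducible general member, and its degree is no larger. So we may ignore
irreducibility.

Suppose that for each $i\geq1$ there is a non-loxodromic map $f_i$ of degree at
most $d$, over an algebraically closed field $\bfk_i$, which preserves no pencil
of degree at most $i$. Represent $f_i$ by a triple of forms of degree $d$. Let
$\bfK$ be a non-principal ultraproduct of the $\bfk_i$. It is an algebraically
closed field, and our triples define a triple $f$ over $\bfK$. For fixed $n$ and
$\ell$, consider the properties
\begin{itemize}
\item $f$ is birational;
\item $\deg(f^n)\leq\ell$;
\item $f$ preserves a pencil of degree at most $\ell$.
\end{itemize}
Each is a first order condition on the coefficients of $f$. Indeed, it asserts the
existence of forms of bounded degree satisfying polynomial equations and
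inequations: respectively an inverse of degree at most $d$, a triple of degree
$\ell$ proportional to that of $f^n$, and two independent forms $P,Q$ of degree
$\ell$ such that $(P/Q)\circ f$ is a M\"obius transform of $P/Q$.

The $f_i$ satisfy (c). By \L o\'s's theorem, $f$ is birational, satisfies (c), and
preserves no pencil. This contradicts Lemma~\ref{lem:quad} over $\bfK$. \qed

\section{Conjugacies between Halphen twists}

\subsection{Fibers and translations}
Let $X$ be a Halphen surface and let $\xi=-mK_X$ be the class of a fiber. Consider
the lattice $\Lambda=K_X^\perp/\Z K_X$, where the orthogonal complement is taken in
$\Pic(X)$, and the euclidean space $E=\Lambda\otimes\R$ with the norm $\|\cdot\|$.
Since $X$ is a blow-up of nine points, $\Lambda$ does not depend on $X$ up to
isometry (it is the lattice $E_8$). Let $r$ be the order of its isometry group,
and let $a$ be its covering radius.

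Let $V\subset E$ be the span of the irreducible components $C$ of the fibers. As
$K_X\cdot C=0$, the genus formula gives $\|C\|^2\leq2$. There are only finitely
many sets $\Sigma$ of such vectors in $\Lambda$, and for each of them
$u\mapsto\max_{C\in\Sigma}|u\cdot C|$ is a norm on the span of $\Sigma$. Applying
this to the orthogonal projection of $u\in E$ onto $V$, we get an absolute
constant $b$ such that
\begin{equation}\label{eq:vertical}
\|u\|\leq b+\dist(u,V)\quad\text{if } |u\cdot C|\leq1\text{ for every component }C.
\end{equation}

We recall the classical construction of translations (see \cite{Giz,CD}). An
element $\gamma\in\Lambda$ restricts to a well defined divisor class of degree $0$
on the generic fiber, because $K_X$ is trivial on that fiber. The translation by
this class extends to an automorphism $t_\gamma$ of $X$, by relative minimality.
On the generic fiber, it adds $n\gamma$ to every divisor class of degree $n$.
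Moreover, a class which is trivial on the generic fiber is a combination of
components of fibers. By linearity,
\begin{equation}\label{eq:translation}
(t_\gamma)_*x-x\equiv(x\cdot\xi)\,\gamma\pmod V
\qquad\text{for all }x\in\NS(X)_\R.
\end{equation}
On a general fiber, $t_\gamma(p)$ is the point which is linearly equivalent to
$p+\gamma$. Every $f\in\Aut(X)$ preserves $K_X$, hence the fibration, and so
\begin{equation}\label{eq:conj}
f\circ t_\gamma\circ f^{-1}=t_{f_*\gamma}.
\end{equation}

\subsection{Averaging}

\begin{pro}\label{pro:average}
There is an absolute constant $\kappa$ with the following property. Let
$f\in\Aut(X)$, and let $x,x'\in\NS(X)_\R$ be nef classes with
$x\cdot\xi=x'\cdot\xi=1$. Then some $s\in\Aut(X)$ commutes with $f$ and satisfies
\[
\|s_*x-x'\|\leq\kappa\,\bigl(1+\|f_*x-x\|+\|f_*x'-x'\|\bigr).
\]
\end{pro}

\begin{proof}
Let $v\in E$ be the image of $x'-x$. Choose $w\in\Lambda$ with $\|w-v/r\|\leq a$,
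and set
\[
\gamma=w+f_*w+\cdots+f_*^{r-1}w,\qquad s=t_\gamma.
\]
Since $f_*^r$ is the identity on $\Lambda$, we have $f_*\gamma=\gamma$, and $s$
commutes with $f$ by \eqref{eq:conj}. Moreover,
\[
\|\gamma-v\|\leq\sum_{i=0}^{r-1}\Bigl(\|f_*^i(w-v/r)\|+\frac1r\|f_*^iv-v\|\Bigr)
\leq ra+r\|f_*v-v\|.
\]
Put $u=s_*x-x'$. By \eqref{eq:translation}, $u\equiv\gamma-v\pmod V$. The classes
$s_*x$ and $x'$ are nef and have degree $1$ on the fibers, so their intersection
with each component $C$ lies in $[0,1]$. Thus \eqref{eq:vertical} applies, and
$\|u\|\leq b+ra+r\|f_*v-v\|$.
\end{proof}

\subsection{Proof of Theorem C (2) and (3)}
Let $f$ and $g=c\circ f\circ c^{-1}$ be Halphen twists of degree at most $d$. Let
$X$ be the model given by (H) for $f$, and set $\bfe'=c_*^{-1}\bfe$. The integers
$\delta=\bfe\cdot\xi$ and $\delta'=\bfe'\cdot\xi$ are the degrees of the invariant
pencils of $f$ and $g$. By (1), they lie between $1$ and $\pen(d)$.

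Write $\bfe=H-\sum a_p\bfe_p$ with $H\in\NS(X)$. Here $H$ is the class of the net
of lines transported to $X$, so it is nef, and the $a_p\geq0$ are the
multiplicities of this net. On a blow-up $Y$ of $X$ that resolves the net,
\[
-3=K_Y\cdot\bfe=K_X\cdot H+\sum a_p=-\delta/m+\sum a_p.
\]
Hence $\|H-\bfe\|\leq\sum a_p\leq\delta$. So $x=H/\delta$ is a nef class with
$x\cdot\xi=1$ and $\|x-\bfe/\delta\|\leq1$, and \eqref{eq:norm} gives
$\|f_*x-x\|\leq2+\sqrt{2d}$. The class $\bfe'$ is also the pull-back of a line by a
birational map $X\dashrightarrow\bbP^2_\bfk$, and $\bfe'\cdot f_*\bfe'=\deg(g)$. So
the same construction provides a class $x'$ with the same properties relative to
$\bfe'$ and $\delta'$.

Take $s$ as in Proposition~\ref{pro:average}. Then $h=c\circ s$ conjugates $f$ to
$g$, and $\deg(h)=s_*\bfe\cdot\bfe'$. Therefore
\[
\frac{2\deg(h)}{\delta\delta'}-\frac1{\delta^2}-\frac1{\delta'^2}
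=\Bigl\|\frac{s_*\bfe}{\delta}-\frac{\bfe'}{\delta'}\Bigr\|^2
\leq\bigl(2+\kappa(5+2\sqrt{2d})\bigr)^2,
\]
which proves (2).

By (2), the conjugates of a fixed Halphen twist $f$ in $\Bir_d(\bbP^2_\bfk)$ form
the projection of a constructible set, that of the pairs $(h,g)$ with
$h\circ f=g\circ h$, $\deg(g)=d$ and $\deg(h)$ bounded. Chevalley's theorem
gives~(3). \qed

\begin{rem}
Suppose that $f$, $c$ and $g=c\circ f\circ c^{-1}$ are arbitrary automorphisms of a
Halphen surface $X\to\bbP^2_\bfk$ of index $m$. Then
Proposition~\ref{pro:average} applies directly to $x=\bfe/(3m)$ and
$x'=\bfe'/(3m)$. The conjugacy $h=c\circ s\in\Aut(X)$ satisfies
\[
2(\deg(h)-1)=\|s_*\bfe-\bfe'\|^2
\leq\kappa^2\bigl(3m+\sqrt{2\deg(f)}+\sqrt{2\deg(g)}\bigr)^2 .
\]
This recovers the bound $\deg(h)\leq A(m)(\deg(f)+\deg(g))$ of
\cite[Theorem~3.14]{CDX}.
\end{rem}

\end{document}
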